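\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\ON}{\operatorname{ON}}
\newcommand{\Gap}{\operatorname{Gap}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\one}{\mathbf{1}}

\title{Sharp Bounds for Matroid Intersection Prophet Inequalities\\
on Subexponential Ground Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the optimal competitive ratio for prophet inequalities under $q$ partition matroids is $(1+o(1))\,q/\log q$ on ground sets of subexponential size. The lower bound improves the theorem of Fotakis, Platanos, and Tolias by a factor of $4-o(1)$, and on larger ground sets it holds even for i.i.d.\ values. The matching upper bound applies to every instance with $\exp(o(q/\log\log q))$ elements. More generally, it applies whenever the total expected value of all elements exceeds the prophet's value by at most such a factor.

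For $q$ arbitrary matroids we prove an upper bound of $(4+o(1))\,q/\log q$ under the same condition, so the optimal ratio there is $\Theta(q/\log q)$. We also obtain a ratio of $o(q)$ for $q$ arbitrary matroids on $q^{o(q)}$ elements. Whether the upper bounds hold without any size condition is left open.
\end{abstract}

\section{Introduction}

In a prophet inequality, elements arrive one at a time with independent values from known distributions. An algorithm must decide on each element when it arrives, keep its selection feasible, and compete with the best feasible set in hindsight. The optimal ratio is $2$ for a single choice~\cite{KS77} and for a single matroid~\cite{KW12}. We study how the ratio grows when the selection must be independent in $q$ matroids at once.

Kleinberg and Weinberg~\cite{KW12} proved an upper bound of $O(q)$. The constant was improved in~\cite{FSZ16}, and the bound $q+1$ was obtained first for unit-capacity partition matroids~\cite{CCFPW22} and recently for all matroids~\cite{KP26,MNV26}. The lower bound rose from $\Omega(\sqrt q)$~\cite{KW12} to $q^{1/2+\Omega(1/\log\log q)}$~\cite{SVW23}. Fotakis, Platanos, and Tolias~\cite{FPT26} then proved a lower bound of
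\[
  \frac{q}{4\log(1+(e-1)q)}
\]
for unit-capacity partition matroids with nonidentical distributions, and left the remaining logarithmic factor open. We remove the factor $4$ from their bound. We then show that the resulting bound is exact, to first order, for a large class of instances.

Let $\Gap(I)$ denote the expected offline optimum of an instance $I$ divided by the best expected online reward. All logarithms are natural.

\begin{theorem}\label{thm:lower}
For every sufficiently large $q$, there are finite instances $I_q$ and $I_q'$, each constrained by $q$ unit-capacity partition matroids, with the following properties.
\begin{enumerate}
\item[(a)] The values in $I_q$ are i.i.d., and
$\displaystyle \Gap(I_q)\ge \frac{q}{\log q+\log\log\log q+O(1)}$.
\item[(b)] The instance $I_q'$ has at most $\exp(q/(\log q)^{1/3})$ elements, and
$\displaystyle \Gap(I_q')\ge\frac{q}{\log q+O(\sqrt{\log q})}$.
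\end{enumerate}
\end{theorem}

Our upper bounds hold for \emph{$q$-matchoids}: there may be any number of matroids, each on a subset of the ground set, and each element belongs to at most $q$ of them. An intersection of $q$ matroids is a $q$-matchoid. An intersection of $q$ partition matroids, with any capacities, is a $q$-matchoid whose matroids are all uniform, one for each block. The bounds depend on the \emph{oversubscription}
\[
  \kappa(I)=\frac{\sum_e\E[V_e]}{\E[\OPT]},
\]
where $V_e$ is the value of element $e$. It never exceeds the number of elements.

\begin{theorem}\label{thm:upper}
For each $q$, let $I_q$ be an instance with a $q$-matchoid constraint. As $q\to\infty$, the following hold in every arrival order.
\begin{enumerate}
\item[(a)] If $\log\kappa(I_q)=o(q/\log\log q)$ and all the matroids are uniform, then
$\Gap(I_q)\le(1+o(1))\,q/\log q$.
\item[(b)] If $\log\kappa(I_q)=o(q/\log\log q)$, then $\Gap(I_q)\le(4+o(1))\,q/\log q$.
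\item[(c)] If $\log\kappa(I_q)=o(q\log q)$, then $\Gap(I_q)=o(q)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
Suppose $\exp(q/(\log q)^{1/3})\le n(q)\le\exp(o(q/\log\log q))$. On instances with at most $n(q)$ elements, the optimal competitive ratio is $(1+o(1))\,q/\log q$ for $q$ partition matroids, and $\Theta(q/\log q)$ for $q$ arbitrary matroids.
\end{corollary}

The same results describe single-minded auctions, in which each buyer wants a fixed bundle of at most $q$ items and each item has one copy. Here every item is a uniform matroid of rank one. If no item is requested by more than $\Delta$ buyers, greedy coloring splits the buyers into $q\Delta$ feasible sets, so $\kappa\le q\Delta$. Thus Theorem~\ref{thm:upper}(a) covers any number of buyers when $\log\Delta=o(q/\log\log q)$. It also covers the instance of~\cite{FPT26}, which has $\kappa\le4$.

The statement one would most like is Theorem~\ref{thm:upper}(a) with no condition on $\kappa$. We neither prove nor refute it. We also make no claim about running time.

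\subsection{Other related work}

\paragraph{Fractional benchmarks.}
The ratio $q+1$ of~\cite{MNV26} holds against a fractional relaxation of the prophet. That relaxation has integrality gap $q-1$ on truncated projective planes~\cite{CL12}, which have only $(q-1)^2$ elements. Theorem~\ref{thm:upper} therefore cannot hold against it, and our proof uses the distribution of the prophet's integral solution.

\paragraph{General feasibility constraints.}
For arbitrary downward-closed constraints on $n$ elements, work of Rubinstein~\cite{Rub16}, Rubinstein and Singla~\cite{RS26}, and Zhang~\cite{Zha26} shows that the optimal ratio is $\Theta(\log^2n/\log\log n)$. This is below $q$ only when $\log n$ is at most about $\sqrt q$. For binary values the upper bound improves to $O(\log n/\log\log n)$~\cite{Zha26}. Our Lemma~\ref{lem:posterior} is an exponential-moment estimate in the same spirit.

\paragraph{Contention resolution.}
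Implementing a target distribution online, using bounds on its conditional inclusion probabilities, is the idea behind the stationary schemes of Aminian, Niazadeh, and Nuti~\cite{ANN26}. Lemma~\ref{lem:simulate} is a version of it. Protecting elements that are too often spanned is the idea behind the chain decomposition of Feldman, Svensson, and Zenklusen~\cite{FSZ16}. Our guard sets serve the same purpose but are chosen differently.

\subsection{Technical overview}

\paragraph{The lower bound.}
We use the layered construction of~\cite{FPT26}, which follows the big-decisions-first principle of~\cite{RS26}, with three changes. A slightly higher activation rate lets the prophet collect almost all of every layer, at a negligible gain to the algorithm. Using fewer layers with several item pools each, and a pseudorandom list of bundles, makes the instance subexponential. Separately, replicating buyers at widely different rates lets all layers share one distribution.

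\paragraph{The upper bound.}
An online algorithm can imitate a random feasible set $S$ if the conditional probability of each element, given the rest of $S$, is at most the probability that it shows the required value. A natural choice of $S$ is a thin sample of the prophet's solution on simulated values. For binary values this works, because a thin sample carries little information about the other elements. For general values it can fail, since the many light elements may reveal the few heavy ones.

We therefore run an independent simulation for each value scale and settle conflicts in favor of the heavier element. Conflicts cost little value if the scales in use are a polylogarithmic factor apart, and this spacing accounts for the $\log\log q$ in our condition on $\kappa$. They do leak information, because a heavy element leaves holes among the lighter ones. We hide the holes by a final random thinning. If the overall sampling rate is $k/q$, the holes multiply a conditional probability by about $e^k$. That probability starts at about $1/q$ times its allowed value, so we can afford $k\approx\log q$. The same threshold appears in the lower bound. A similar balance gives the logarithmic gain for independent sets in sparse graphs~\cite{She95}.

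Two further ideas are needed. For the sharp constant, the number of holes must concentrate although only a few scales may be in use. We arrange this with heavy-tailed sampling rates, as in the weak law for the St.\ Petersburg game. For general matroids, samples from different scales can jointly span a heavy element far too often. We prevent this by contracting a chain of guard sets, chosen to maximize a single potential.

\section{Model, preliminaries, and notation}

An instance consists of a finite ground set, independent nonnegative values $V_e$ with finite means, a fixed arrival order, and a family of matroids on subsets of the ground set. Each element belongs to at least one and at most $q$ of the matroids. A set is \emph{feasible} if its intersection with the ground set of each matroid is independent there. We discard elements that are infeasible on their own, and assume that some element has positive mean.

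Let $\OPT$ be the largest total value of a feasible set. Let $\ON$ be the supremum of the expected reward over randomized online algorithms that know the instance. Then $\Gap(I)=\E[\OPT]/\ON$.

We write $[m]=\{1,\dots,m\}$, $A+f=A\cup\{f\}$, and $A-f=A\setminus\{f\}$. A \emph{$t$-sample} of a set keeps each member independently with probability $t$. Throughout, $q$ is sufficiently large. Other notation is local to each of the next two sections.

\section{The lower bound}

\subsection{Construction}

Fix integers $1\le a\le\log q$ and $B\ge(\log q)^2$, and put
\[
  L=\lfloor q/a\rfloor,\qquad r_\ell=B^\ell,\qquad R=\log\log q,\qquad
  \delta=q^{-2},\qquad N=2ar_Lq^4 .
\]
For $\ell\in[L]$ and $i\in[a]$, create a pool $M_{\ell,i}$ of items numbered $1,\dots,r_\ell$. A \emph{route} is a choice of one item from every pool.

\begin{lemma}\label{lem:routes}
There is a list of $N$ routes such that, for every set $U$ of items, the fraction of listed routes that avoid $U$ is within $\delta$ of $\prod_{\ell,i}(1-|U\cap M_{\ell,i}|/r_\ell)$.
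\end{lemma}

\begin{proof}
Choose the routes independently and uniformly. By Hoeffding's inequality, a given $U$ violates the claim with probability at most $2e^{-2\delta^2N}=2e^{-4ar_L}$. There are at most $2^{2ar_L}$ sets $U$, so a union bound applies.
\end{proof}

Layer $\ell$ has one buyer for each \emph{anchor} $u\in[r_\ell]$ and each listed route. This buyer requests item $u$ of each pool $M_{\ell,i}$, together with the route's item in each pool $M_{j,i}$ with $j>\ell$. Its value is $1/r_\ell$ with probability $R/N$, and zero otherwise. The layers arrive in the order $L,L-1,\dots,1$.

Each pool defines a unit-capacity partition matroid on the buyers. Buyers requesting the same item of the pool form a block, and all remaining buyers form singleton blocks. A set is independent in all these matroids exactly when its bundles are disjoint. There are at most $q$ pools, and we add free matroids to reach exactly $q$.

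\subsection{Online value}

\begin{lemma}\label{lem:online}
The instance satisfies $\ON\le\log(qR)/a+3$.
\end{lemma}

\begin{proof}
Fix an algorithm. Let $Y_\ell$ be its reward from layer $\ell$, and let $Q_\ell=\sum_{j>\ell}Y_j$. At most one buyer is accepted per anchor, so $Y_\ell\le1$.

When layer $\ell$ begins, at least a $Y_j$ fraction of each pool $M_{j,i}$ with $j>\ell$ is taken. By Lemma~\ref{lem:routes}, the fraction of layer-$\ell$ buyers that are still feasible is at most
\[
  \prod_{j>\ell}(1-Y_j)^a+\delta\le e^{-aQ_\ell}+\delta .
\]
The layer has total expected value $R$, spread equally over its buyers and independent of the past. Hence, given the past, $Y_\ell$ has expectation at most $R(e^{-aQ_\ell}+\delta)$.

Put $\theta=\log(qR)/a$. On every outcome, the layers with $Q_\ell<\theta$ contribute at most $\theta+1$ in total. The others contribute at most $LR(1/(qR)+\delta)\le2$ in expectation.
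\end{proof}

\subsection{Value of the optimal solution}

\begin{lemma}\label{lem:offline}
The instance satisfies $\E[\OPT]\ge(1-O(1/\log q))L$.
\end{lemma}

\begin{proof}
Visit the layers in the order $1,\dots,L$, and the anchors of each layer in turn. At each anchor, reveal the values of its buyers and select a feasible buyer of positive value if there is one.

At most $r_\ell/(B-1)$ buyers are selected before layer $\ell$, and each of them meets at most $a$ anchors of that layer. So at least $(1-a/(B-1))r_\ell$ anchors have all their $a$ items free, and these items stay free until the anchor is visited.

When such an anchor is visited, at most $2r_\ell$ items are taken in each pool $M_{j,i}$ with $j>\ell$. By Lemma~\ref{lem:routes}, the fraction $\phi$ of its buyers that are feasible satisfies
\[
  \phi\ge1-a\sum_{j>\ell}\frac{2r_\ell}{r_j}-\delta
  \ge1-\frac{2a}{B-1}-\delta=1-O(1/\log q).
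\]
Their values have not yet been revealed, so we select one of them with probability at least $1-e^{-R\phi}=1-O(1/\log q)$. Each layer therefore contributes $1-O(1/\log q)$ in expectation.
\end{proof}

\subsection{Choice of parameters}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Lemmas~\ref{lem:online} and~\ref{lem:offline} give
\begin{equation}\label{eq:gap}
  \Gap\ge\frac{q}{\log q+\log\log\log q+O(a)} .
\end{equation}
For (b), take $a=\lfloor\sqrt{\log q}\rfloor$ and $B=\lceil(\log q)^2\rceil$. The number of buyers is at most
\[
  2r_LN=\exp\bigl(O(q\log\log q/\sqrt{\log q})\bigr)\le\exp\bigl(q/(\log q)^{1/3}\bigr).
\]

For (a), take $a=1$, $B=q^2$, and $\rho=q^5$. Replace each buyer of layer $\ell$ by $\rho^{L-\ell}$ copies. Give every buyer the same distribution: value $1/r_j$ with probability $(R/N)\rho^{j-L}$ for each $j\in[L]$, and zero otherwise.

Call the value $1/r_\ell$ \emph{native} to layer $\ell$. For each anchor and route, the expected number of copies showing the native value is $R/N$. The proofs of both lemmas therefore apply unchanged to the reward from native values.

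Values below the native one give at most $r_\ell/r_{\ell+1}=q^{-2}$ in layer $\ell$. Values above it have total expectation at most $R\sum_{h\ge1}(B/\rho)^h\le2Rq^{-3}$ in that layer. These values raise the bound on $\ON$ by at most one, so \eqref{eq:gap} still holds.
\end{proof}

\section{The upper bound}

Fix $0<\eps\le1/100$. In this section $O(\cdot)$ hides absolute constants, $O_\eps(\cdot)$ hides constants depending on $\eps$, and $o(\cdot)$ refers to $q\to\infty$ with $\eps$ fixed.

\subsection{Preliminaries}

\paragraph{Tokens.}
Round each value down to a power of $1+\eps$, and replace it by zero if it falls outside a fixed finite range. For a large enough range, the rounded instance has expected optimum $W\ge(1-2\eps)\E[\OPT]$. It suffices to treat this instance. After rescaling, its positive values are $w_j=(1+\eps)^{-j}$ for $j\in[m]$.

A \emph{token} is a pair $f=(e,j)$. It has \emph{scale} $j$ and weight $w_f=w_j$, so heavier tokens have smaller scale. It is \emph{active} if $e$ has value $w_j$, an event of probability $p_f$. We extend each matroid to tokens by making the tokens of an element parallel. A feasible set then has at most one token per element. For a set $A$ of tokens, $A_j$, $A_{<j}$, and $A_{\le j}$ denote its parts of the indicated scales.

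Let $O$ be a maximum-weight feasible set of active tokens, with ties broken in a fixed way. Put $x_f=\Pr[f\in O]\le p_f$, and discard tokens with $x_f=0$. We have $W=\sum_fw_fx_f$ and $\sum_fw_fp_f\le2\kappa W$, so Jensen's inequality gives
\begin{equation}\label{eq:H}
  \sum_fw_fx_f\log\frac{p_f}{x_f}\le HW,\qquad\text{where } H=\log(2\kappa).
\end{equation}
This is our only use of $\kappa$.

\paragraph{Nullity.}
Whenever we discuss a single matroid, all sets are intersected with its ground set. If $r$ is its rank function, write
\[
  r(A\mid B)=r(A\cup B)-r(B),\qquad \nu(A\mid B)=|A|-r(A\mid B).
\]
Expanding the definitions gives
\begin{equation}\label{eq:swap}
  \nu(A\mid B\cup D)-\nu(A\mid B)=r(D\mid B)-r(D\mid B\cup A)\in[0,|D|].
\end{equation}
If $A'$ is a $t$-sample of $A$, then
\begin{equation}\label{eq:sample}
  \E[\nu(A'\mid B)]\le t\,\nu(A\mid B).
\end{equation}
Indeed, fix a maximal subset of $A$ that is independent after contracting $B$; then $\nu(A'\mid B)$ is at most the number of sampled tokens outside it. Finally, for any $A'\subseteq A$, at most $\nu(A\mid B)$ members of $A\setminus A'$ are spanned by $B\cup A'$, since deleting them all from $A$ does not change $r(A\mid B)$.

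\medskip
The first lemma turns a random feasible set into an online algorithm.

\begin{lemma}\label{lem:simulate}
Let $S$ be a random feasible set of tokens. For each token $f$, let $\mathcal G_f$ be a sigma-algebra that determines $S-f$, and let $G_f\in\mathcal G_f$ be an event on which $\Pr[f\in S\mid\mathcal G_f]\le p_f$. Then, in every arrival order,
\[
  \ON\ge\sum_fw_f\Pr[f\in S,\ G_f].
\]
\end{lemma}

\begin{proof}
The algorithm generates a copy of $S$ one element at a time. When $e$ arrives, for each token $f$ of $e$ let $\pi_f$ be the probability that $f\in S$, given the decisions generated for earlier elements. These numbers sum to at most one.

If a token $f$ of $e$ is active, then with probability $\min\{1,\pi_f/p_f\}$ the algorithm puts $f$ into $S$ and accepts $e$. In all other cases it rejects $e$. It then puts a token $f$ of $e$ into $S$ with probability proportional to $\pi_f-\min\{\pi_f,p_f\}$, or no token with probability proportional to $1-\sum_f\pi_f$.

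Since $V_e$ is independent of the past, each $f$ is added with conditional probability $\pi_f$. So the generated set has the law of $S$, and the accepted elements are feasible. The expected reward is $\sum_fw_f\E[\min\{\pi_f,p_f\}]$. Now $\pi_f$ is a conditional expectation of $\Pr[f\in S\mid\mathcal G_f]$, so concavity gives
\[
  \E[\min\{\pi_f,p_f\}]\ge\E\bigl[\min\{\Pr[f\in S\mid\mathcal G_f],p_f\}\bigr]
  \ge\Pr[f\in S,\ G_f].\qedhere
\]
\end{proof}

The second lemma shows that a thin sample of one scale says little about most other tokens of that scale.

\begin{lemma}\label{lem:posterior}
Fix a scale $j$, and let $f$ range over its tokens. Let $P$ be a $t$-sample of $O_j$, where $0<t\le1/2$. For $f\notin A$ and $\Pr[P=A]>0$, put $z_f^t(A)=\Pr[f\in O\mid P=A]$. Then
\begin{equation}\label{eq:odds}
  \Pr[P=A+f]=\frac{t}{1-t}\,z_f^t(A)\Pr[P=A].
\end{equation}
Moreover, for every $\Lambda>1$,
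\[
  \sum_f\Pr\bigl[f\in P,\ z_f^t(P-f)>\Lambda p_f\bigr]
  \le\frac{2t}{\log\Lambda}\sum_fx_f\Bigl(2+t\log\frac{p_f}{x_f}\Bigr).
\]
\end{lemma}

\begin{proof}
Given any value of $O_j$ that contains $f$, the outcome $A+f$ is $t/(1-t)$ times as likely as $A$. This proves \eqref{eq:odds}.

Define
\[
  \mathcal B(A)=\{f\notin A:z_f^t(A)>\Lambda p_f\},\qquad
  Y=|O_j\cap\mathcal B(P)|,\qquad
  g(A)=\sum_{f\notin A}z_f^t(A).
\]
By \eqref{eq:odds}, the sum to be bounded equals $\frac{t}{1-t}\E[Y]$. With $X=\sum_fx_f$, we have $\E[g(P)]\le X$ and $\sum_{f\in\mathcal B(A)}\Lambda p_f\le g(A)$.

Tokens of one scale belong to distinct elements, so they are active independently. All tokens of $O_j$ are active. Hence
\[
  \E\bigl[\Lambda^Y\one_{\{P=A\}}\bigr]
  \le\prod_{f\in A}(tp_f)\prod_{f\in\mathcal B(A)}(1+\Lambda p_f)
  \le e^{g(A)}\prod_{f\in A}(tp_f).
\]
The variable $Z=\Lambda^Ye^{-g(P)}\prod_{f\in P}(x_f/p_f)$ therefore satisfies $\E[Z]\le\prod_f(1+tx_f)\le e^X$. Jensen's inequality gives $\E[\log Z]\le X$, and so
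\[
  \E[Y]\log\Lambda\le2X+t\sum_fx_f\log\frac{p_f}{x_f}.\qedhere
\]
\end{proof}

\subsection{Constructing the random feasible set}

Put $\beta=(1-4\eps)(\log q)/\eps$. For a parameter $K\in[1,\beta]$, define
\[
  c=\frac Kq,\qquad \mu=\eps^4c,\qquad
  J=\Bigl\lceil\frac{\log(8K/\eps^3)}{\log(1+\eps)}\Bigr\rceil,\qquad
  \alpha=\frac{\mu J}{\eps},\qquad \gamma=\alpha e^{1/\eps^4}.
\]
Then
\begin{equation}\label{eq:gamma}
  \gamma=O_\eps\bigl(K\log(2K)/q\bigr),\qquad\text{and in particular}\qquad\gamma\le q^{\eps-1}.
\end{equation}

\paragraph{Sampling.}
Each scale $j$ independently draws a \emph{rate} $t_j$. The rate has density $\mu/t^2$ on $[\alpha,\gamma]$, and is zero with the remaining probability. Thus
\begin{equation}\label{eq:rate}
  \E[t_j]=c,\qquad \Pr[t_j>0]\le\eps/J,\qquad \Pr[t_j>u]\le\mu/u\quad(u>0).
\end{equation}
Let $O_j'$ have the law of $O_j$, independently for different scales and independently of the rates. Let $P_j$ be a $t_j$-sample of $O_j'$.

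Set $T_j=P_j$ if $t_\ell=0$ for all scales $\ell$ with $j-J<\ell<j$, and $T_j=\varnothing$ otherwise. Write $P=\bigcup_jP_j$ and $T=\bigcup_jT_j$. Scale $j$ is \emph{isolated} if $t_\ell=0$ whenever $0<|\ell-j|<J$. By \eqref{eq:rate},
\begin{equation}\label{eq:isolated}
  \Pr[j\text{ is isolated and }t_j=0]\ge1-2\eps .
\end{equation}

\paragraph{Pruning.}
Each matroid has its own deterministic chain of \emph{guards} $F_1\subseteq\dots\subseteq F_m$, which are sets of its tokens to be chosen below. Fix an order of the tokens in which smaller scales come first.

Given a set $A$, a matroid \emph{rejects} a token $g\in A_j$ of its ground set if $g$ is spanned by $F_j$ together with the tokens of $A$ preceding $g$. It thus rejects exactly $\nu(A_j\mid F_j\cup A_{<j})$ tokens of scale $j$. Let $C(A)$ consist of the tokens of $A$ that no matroid rejects. This set is feasible. Enlarging $A$ never undoes a rejection, so $C(A+f)-f\subseteq C(A)$.

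Our random feasible set $S$ is an $\eps$-sample of $C(T)$.

\paragraph{Displacements.}
We say that $f$ \emph{displaces} the tokens in $C(T-f)\setminus C(T+f)$, and let $b_f$ be their number. A token $f$ of scale $j$ is \emph{clean} if $j$ is isolated and no matroid containing $f$ spans it by $F_j\cup(T_{\le j}-f)$.

A clean token of $P$ lies in $C(T)$. Adding a clean token $f$ causes new rejections only at larger scales. Indeed, if it caused one at its own scale, the exchange axiom would put $f$ in the span of $F_j\cup(T_{\le j}-f)$.

\begin{lemma}\label{lem:leak}
Let $f$ have scale $j$, and let $\mathcal G_f$ be generated by the rates, $T-f$, and $S-f$. On the event that $j$ is isolated and $t_j>0$,
\[
  \Pr[f\in S\mid\mathcal G_f]\le2\gamma\,z_f^{t_j}(T_j-f)\,(1-\eps)^{-b_f}.
\]
\end{lemma}

\begin{proof}
Fix the rates, and fix possible values $A$ of $T-f$ and $A'$ of $S-f$. If $A'+f\not\subseteq C(A+f)$, the conditional probability is zero. Otherwise $A'\subseteq C(A)$ and $|C(A+f)|-1=|C(A)|-b_f$. The conditional probability is then at most
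\[
  \frac{\Pr[T=A+f,\ S=A'+f]}{\Pr[T=A,\ S=A']}
  =\frac{\Pr[T=A+f]}{\Pr[T=A]}\;\eps\,(1-\eps)^{-b_f}.
\]
Given the rates, the scales of $T$ are independent and $T_j=P_j$. Now apply \eqref{eq:odds}.
\end{proof}

It is convenient to average over the sampled tokens by weight. For a family of random variables $(\xi_f)$, define
\[
  \EE[\xi_f]=\frac1{cW}\sum_fw_f\,\E\bigl[\xi_f\one_{\{f\in P\}}\bigr],
\]
and define $\PP$ in the same way for families of events. Since $\Pr[f\in P]=cx_f$, this is a probability measure. We next show that, under $\PP$, most tokens are clean and displace few others.

\subsection{Choosing the guards}

Fix one matroid. For a set $F$ of its tokens, define
\[
  n_j(F)=\E[\nu(T_j\mid F\cup T_{<j})],\qquad
  h_j(F)=\E[\nu(O_j\mid F\cup O_{<j})],\qquad
  s_j=\E|P_{\le j-J}| .
\]
The quantity $h_j$ refers to a single solution $O$ across all scales. As $O$ is feasible, $h_j(\varnothing)=0$. By \eqref{eq:swap},
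\begin{equation}\label{eq:full}
  \E[\nu(O_j'\mid F\cup P_{\le j-J})]\le\E[\nu(O_j\mid F)]+s_j\le h_j(F)+s_j .
\end{equation}
Whenever $T_j$ is nonempty, we have $T_j=P_j$ and $T_{<j}\subseteq P_{\le j-J}$. Hence \eqref{eq:sample} and \eqref{eq:full} give
\begin{equation}\label{eq:nj}
  n_j(F)\le c\,(h_j(F)+s_j).
\end{equation}

\begin{lemma}\label{lem:guards}
Each matroid has a chain of guards such that
\begin{equation}\label{eq:cheap}
  \sum_jw_jh_j(F_j)\le\frac1\eps\sum_jw_js_j
\end{equation}
and, for every scale $j$ and every set $A$ of its tokens,
\begin{equation}\label{eq:protect}
  \sum_{\ell>j}\bigl(n_\ell(F_\ell\cup A)-n_\ell(F_\ell)\bigr)\le(1+\eps)c\,|A| .
\end{equation}
\end{lemma}

\begin{proof}
Among all chains, choose one that maximizes
\[
  \sum_jw_j\bigl(n_j(F_j)-(1+\eps)c\,h_j(F_j)\bigr).
\]
The chain of empty sets shows that the maximum is nonnegative. Together with \eqref{eq:nj}, this gives \eqref{eq:cheap}.

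For \eqref{eq:protect}, we may assume $j<m$. Put
\[
  X_\ell=n_\ell(F_\ell\cup A)-n_\ell(F_\ell)
  -(1+\eps)c\,\bigl(h_\ell(F_\ell\cup A)-h_\ell(F_\ell)\bigr).
\]
Adding $A$ to all $F_\ell$ with $\ell\ge k$ produces another chain. By maximality, $R_k:=\sum_{\ell\ge k}w_\ell X_\ell\le0$ for every $k$. The weights decrease, so summation by parts gives
\[
  \sum_{\ell>j}X_\ell=\frac{R_{j+1}}{w_{j+1}}
  +\sum_{k>j+1}\Bigl(\frac1{w_k}-\frac1{w_{k-1}}\Bigr)R_k\le0 .
\]
Finally, \eqref{eq:swap} shows that
\[
  \sum_{\ell>j}\bigl(h_\ell(F_\ell\cup A)-h_\ell(F_\ell)\bigr)
  =\E\sum_{\ell>j}\bigl(r(A\mid F_\ell\cup O_{<\ell})-r(A\mid F_\ell\cup O_{\le\ell})\bigr).
\]
Since $F_\ell\cup O_{\le\ell}\subseteq F_{\ell+1}\cup O_{<\ell+1}$, the sum on the right telescopes to at most $|A|$.
\end{proof}

For general matroids we use these guards. For uniform matroids we use empty guards, which satisfy \eqref{eq:cheap} trivially.

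\begin{lemma}\label{lem:clean}
If all guards satisfy \eqref{eq:cheap}, then $\PP[f\text{ is not clean}]\le3\eps$.
\end{lemma}

\begin{proof}
Isolation of scale $j$ is independent of $P_j$, and fails with probability at most $2\eps$. If $j$ is isolated and a token $f\in P_j$ is not clean, then some matroid spans $f$ by
\[
  F_j\cup P_{\le j-J}\cup(P_j-f).
\]
Fix this matroid, and condition on $t_j=t$, $O_j'$, and $P_{\le j-J}$. For $f\in O_j'$, the spanning event does not depend on whether $f$ is sampled. So the expected number of spanned tokens in $P_j$ is $t/(1-t)$ times the expected number in $O_j'\setminus P_j$. The latter number is at most $\nu(O_j'\mid F_j\cup P_{\le j-J})$.

By \eqref{eq:full} and \eqref{eq:cheap}, the expected weight of such tokens, over all scales, is at most
\[
  2c\sum_jw_j\bigl(h_j(F_j)+s_j\bigr)\le\frac{4c}{\eps}\sum_jw_js_j .
\]
Each token lies in at most $q$ matroids, and $\sum_{j\ge\ell+J}w_j\le2(1+\eps)^{-J}w_\ell/\eps$. Summing over the matroids therefore gives at most
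\[
  \frac{4c}{\eps}\cdot qcW\cdot\frac{2(1+\eps)^{-J}}{\eps}
  =\frac{8K(1+\eps)^{-J}}{\eps^2}\,cW\le\eps\,cW.\qedhere
\]
\end{proof}

\subsection{Counting displacements}

For general matroids we bound the mean number of displacements.

\begin{lemma}\label{lem:mean}
With the guards of Lemma~\ref{lem:guards},
$\EE[b_f\one_{\{f\text{ clean}\}}]\le(1+O(\eps))K$.
\end{lemma}

\begin{proof}
Fix a matroid and a scale $j$. Let $X$ be the sum of $x_f$ over the scale-$j$ tokens of the matroid, and put $T^-=T\setminus T_j$. For a set $A$ of such tokens, define
\[
  \Delta(A)=\sum_{\ell>j}\bigl(\nu(T_\ell\mid F_\ell\cup A\cup T^-_{<\ell})
  -\nu(T_\ell\mid F_\ell\cup T^-_{<\ell})\bigr),
  \qquad
  D(A)=\E[\Delta(A)\mid j\text{ is isolated}].
\]
Both functions are nonnegative and nondecreasing in $A$. If $f\in P_j$ is clean, this matroid rejects exactly $\Delta(P_j)-\Delta(P_j-f)$ more tokens in $T$ than in $T-f$. Summing over the matroids that contain $f$ gives an upper bound on $b_f$.

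The rate $t_j$ affects other scales only by emptying the next $J-1$ of them. When $j$ is isolated, those are empty anyway. So, given that $j$ is isolated, $T^-$ is independent of $(t_j,P_j)$. We may thus compute $D(A)$ by conditioning further on $t_j=0$, in which case $T^-=T$.

The left side of \eqref{eq:protect} is the expectation of a nonnegative variable that equals $\Delta(A)$ when $t_j=0$. By \eqref{eq:isolated},
\[
  D(A)\le c'|A|,\qquad\text{where } c'=\frac{(1+\eps)c}{1-2\eps}.
\]

Let $A^t$ be a $t$-sample of $O_j$, and put $\varphi(t)=\E[D(A^t)]$. Then $0\le\varphi(t)\le c'Xt$. Differentiating the polynomial $\varphi$ gives
\[
  t\varphi'(t)=\E\sum_{f\in A^t}\bigl(D(A^t)-D(A^t-f)\bigr).
\]
Hence the expected number of rejections that clean tokens of $P_j$ cause in this matroid is at most
\[
  \int_\alpha^\gamma t\varphi'(t)\,\frac{\mu}{t^2}\,dt
  \le\mu\Bigl(\frac{\varphi(\gamma)}{\gamma}+\int_\alpha^\gamma\frac{\varphi(t)}{t^2}\,dt\Bigr)
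  \le\mu c'X(1+\eps^{-4})=(1+\eps^4)cc'X .
\]
Multiply by $w_j$, sum over scales and matroids, and divide by $cW$. The result is at most $(1+\eps^4)c'q=(1+O(\eps))K$.
\end{proof}

For uniform matroids we also control the upper tail.

\begin{lemma}\label{lem:tail}
If all matroids are uniform and all guards are empty, then
\[
  \PP\bigl[f\text{ is clean and }b_f>(1+\eps)K\bigr]\le2\eps+\frac1{\eps^2K}+12q\gamma^2 .
\]
\end{lemma}

\begin{proof}
Fix a token $f$ of scale $j$, and condition on $f\in P$. Suppose that adding $f$ makes a matroid of rank $u$ reject $g$. Either $g$ is parallel to $f$ in that matroid, or $u\ge2$ and $P-f$ contains at least $u$ of its tokens.

We first show that the second case is rare. Let $Y$ be the number of tokens of this matroid in $\bigcup_\ell O_\ell'$. Scale $j$ contributes at most $u$. The other scales contribute independent amounts in $[0,u]$ whose means sum to at most $u$, so their total has second moment at most $2u^2$. Thus $\E[Y^2]\le6u^2$.

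The expected number of ordered pairs of the matroid's tokens in $P-f$ is therefore at most $6u^2\gamma^2$. By Markov's inequality, the second case has probability at most $6u^2\gamma^2/(u(u-1))\le12\gamma^2$. At most $q$ matroids contain $f$.

It remains to count parallel tokens, and for clean $f$ only scales $\ell>j$ matter. Let $N_\ell$ be the number of tokens of $O_\ell'$ that are parallel to $f$ in some matroid, and let $Z_\ell$ be the number of these in $P_\ell$. A feasible set contains at most $q$ such tokens, so $\sum_{\ell>j}\E[N_\ell]\le q$. The triples $(t_\ell,N_\ell,Z_\ell)$ with $\ell>j$ are independent of each other and of the event $f\in P$. Given $t_\ell$ and $N_\ell$, the variable $Z_\ell$ is binomial with mean $t_\ell N_\ell$.

Put $y=\eps^3K$. By the tail bound in \eqref{eq:rate},
\[
  \Pr[t_\ell N_\ell>y\text{ for some }\ell>j]\le\sum_{\ell>j}\frac{\mu\,\E[N_\ell]}{y}\le\eps .
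\]
The truncated sum $\sum_{\ell>j}Z_\ell\one_{\{t_\ell N_\ell\le y\}}$ has mean at most $cq=K$ and variance at most $(1+y)K$. By Chebyshev's inequality, it exceeds $(1+\eps)K$ with probability at most $1/(\eps^2K)+\eps$. Adding the three probabilities and averaging over $f$ proves the lemma.
\end{proof}

\subsection{Choice of parameters}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For a token $f$ of scale $j$, let $G_f$ be the event that
\[
  t_j>0,\qquad f\text{ is clean},\qquad z_f^{t_j}(T_j-f)\le q^\eps p_f,\qquad b_f\le\beta .
\]
It is determined by the rates and $T-f$, so $G_f\in\mathcal G_f$. We have $(1-\eps)^{-\beta}\le e^{\eps\beta/(1-\eps)}\le q^{1-3\eps}$. By Lemma~\ref{lem:leak} and \eqref{eq:gamma}, on $G_f$,
\[
  \Pr[f\in S\mid\mathcal G_f]\le2q^{\eps-1}\cdot q^\eps p_f\cdot q^{1-3\eps}\le p_f .
\]
A clean token of $P$ lies in $C(T)$, and is then kept with probability $\eps$. Lemma~\ref{lem:simulate} therefore gives $\ON\ge\eps cW\,\PP[G_f]$.

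Apply Lemma~\ref{lem:posterior} to each scale and rate, with $\Lambda=q^\eps$, and sum using \eqref{eq:H}. This gives
\[
  \PP\bigl[z_f^{t_j}(P_j-f)>q^\eps p_f\bigr]\le\frac{2(2+\gamma H)}{\eps\log q}.
\]
Together with Lemma~\ref{lem:clean}, we obtain
\begin{equation}\label{eq:master}
  \ON\ge\frac{\eps K}{q}\,W\Bigl(1-3\eps-\frac{2(2+\gamma H)}{\eps\log q}
  -\PP[f\text{ is clean and }b_f>\beta]\Bigr).
\end{equation}

In parts (a) and (b), $H=o(q/\log\log q)$. By \eqref{eq:gamma}, $\gamma H=o(\log q)$ for every $K\le\beta$.

For (a), use empty guards and take $K=\beta/(1+\eps)$. Lemma~\ref{lem:tail} bounds the last term of \eqref{eq:master} by $2\eps+o(1)$. Hence
\[
  \ON\ge(1-O(\eps)-o(1))\,\frac{\log q}{q}\,\E[\OPT].
\]

For (b), use the guards of Lemma~\ref{lem:guards} and take $K=\beta/2$. Lemma~\ref{lem:mean} and Markov's inequality bound the last term by $1/2+O(\eps)$. Hence
\[
  \ON\ge\Bigl(\frac14-O(\eps)-o(1)\Bigr)\frac{\log q}{q}\,\E[\OPT].
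\]
Since $\eps$ can be arbitrarily small, (a) and (b) follow.

For (c), use the same guards, take $\eps=1/100$, and let $K\ge1$ be any constant. Then $\gamma$ is at most a constant times $1/q$, so again $\gamma H=o(\log q)$. By Lemma~\ref{lem:mean} and Markov's inequality, the last term of \eqref{eq:master} is $o(1)$. Thus $\Gap(I_q)\le200q/K$ for all large $q$. Since $K$ is arbitrary, $\Gap(I_q)=o(q)$.
\end{proof}

Corollary~\ref{cor:main} follows from Theorem~\ref{thm:lower}(b) and Theorem~\ref{thm:upper}(a) and~(b). Here we use that $\E[V_e]\le\E[\OPT]$ for every element, so $\kappa$ is at most the number of elements.

\section{Conclusion}

For $q$ partition matroids, and for single-minded buyers with bundles of size at most $q$, the optimal competitive ratio is $(1+o(1))\,q/\log q$ on subexponential ground sets. For arbitrary matroids the same expression is correct within a factor of $4+o(1)$.

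The main remaining question is whether the condition on $\kappa$ can be dropped. By Theorem~\ref{thm:upper}, instances with gap $\omega(q/\log q)$ would need $\exp(\Omega(q/\log\log q))$ elements, and instances with gap $\Omega(q)$ would need $q^{\Omega(q)}$ elements. We also leave open whether the constant for arbitrary matroids is $1$. Finally, our i.i.d.\ distribution has many positive values, so we do not answer the question of~\cite{FPT26} whether i.i.d.\ Bernoulli values can force a gap of $\Omega(q/\log q)$.

\end{document}
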